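\documentclass[a4paper,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{booktabs,enumerate}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\lp}[1]{\ensuremath{\mathtt{lp}(#1)}}
\newcommand{\rp}[1]{\ensuremath{\mathtt{rp}(#1)}}
\newcommand{\lo}[1]{\underline{#1}}
\tikzset{vertex/.style={circle,draw,fill=black!50,inner sep=1pt}}
\newcommand{\obs}[3]{\begin{minipage}[b]{0.19\linewidth}\centering
  \begin{tikzpicture}[scale=.5]
    \foreach \nm/\x/\y in {#2} {\node[vertex] (\nm) at (\x,\y) {};}
    \draw #3;
  \end{tikzpicture}\par #1\end{minipage}}

\title{Forbidden Induced Subgraphs and Certifying Recognition\\ of Paired Threshold Graphs}
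\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Paired threshold graphs are defined by a lower bound on the sum, and an upper bound on the difference, of the weights of adjacent vertices.  We determine all minimal forbidden induced subgraphs of this class: they are the holes and 29 graphs on six to eight vertices.  We also give a linear-time certifying recognition algorithm.  On a graph with $n$ vertices, it returns either one of these subgraphs, or integer weights of magnitude $O(n^2)$ with both thresholds equal to $2n$.  These magnitudes are optimal up to constant factors.
\end{abstract}

\section{Introduction}

There are two classical ways to turn vertex weights into a graph.  Joining the pairs with a large sum gives the \emph{threshold graphs} \cite{CH77}, and joining the pairs with a small difference gives the \emph{unit interval graphs} \cite{Rob69}.  For both classes we know exactly what prevents such weights from existing.  The minimal forbidden induced subgraphs are $2K_2$, $P_4$, and $C_4$ for the first \cite{CH77}, and the claw, the net, the tent, and the holes (induced cycles of length at least four) for the second \cite{Weg67,Rob69}.  In both cases one of them can be found in linear time in any graph outside the class \cite{HK07,HH04}.

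Ravanmehr et al.~\cite{RPBM18} imposed the two rules at once.  A graph $G$ is a \emph{paired threshold graph} if there are positive weights $w(v)$ and positive thresholds $T_+,T_-$ such that, for distinct vertices $u$ and $v$,
\[
  uv\in E(G) \iff w(u)+w(v)\ge T_+ \ \text{ and }\ |w(u)-w(v)|\le T_-.
\]
We call $(w,T_+,T_-)$ a \emph{representation} of $G$.  They characterized these graphs by a distance decomposition, gave a polynomial-time recognition algorithm, and described some forbidden induced subgraphs.  Rong, Cao, and Wang~\cite{RCW20} proved that paired threshold graphs are interval graphs, characterized them by what they call broom orderings, and recognized them in linear time.  Apart from holes, their paper exhibits five minimal forbidden induced subgraphs: the net, the tent, and the graphs $F_8,F_9,F_{21}$ of Figure~\ref{fig:list}.  A sixth, $F_{24}$, follows from their treatment of disconnected graphs.  To our knowledge, no complete list has been given.  Our main result supplies it.

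\begin{theorem}\label{thm:list}
  A graph is a paired threshold graph if and only if it has no induced subgraph isomorphic to a hole, the net, the tent, the rising sun, or one of $F_1,\ldots,F_{26}$.  These graphs are pairwise nonisomorphic, and each is a minimal forbidden induced subgraph.
\end{theorem}

\begin{figure}[tp]
  \centering\footnotesize
  \obs{$F_1$}{d/2/0,a/0/0.6,p/0.8/1.6,b/2/2,q/3.2/1.6,c/4/0.6}{(d)--(a)--(p)--(b)--(q)--(c)--(d) (p)--(d)--(q) (d)--(b)}
  \obs{$F_2$}{x/0/0,a/1/0,d/2/0,c/3/0,y/4/0,b/2/1.5}{(x)--(a)--(d)--(c)--(y) (d)--(b)}
  \obs{$F_3$}{x/0/1,a/1.2/1,d/2.5/1,b/2.8/2.2,p/4/1.6,c/4/0.4,y/2.8/-0.2}{(x)--(a)--(d)--(b)--(p)--(d)--(c)--(y)--(d)}
  \obs{$F_4$}{x/0/1,a/1.2/1,d/2.5/1,b/2.8/2.2,p/4/1.6,c/4/0.4,y/2.8/-0.2}{(x)--(a)--(d)--(b)--(p)--(d)--(c)--(y)--(d) (p)--(c)}
  \obs{$F_5$}{x/0/0,a/1/0,d/2.5/0,p/1.5/1.2,b/2.5/2,c/4/1.2,y/4/0}{(x)--(a)--(d)--(y)--(c)--(d)--(b)--(p)--(a) (p)--(d)}
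  \par\bigskip
  \obs{$F_6$}{x/0/0,a/1/0,d/2.5/0,p/1.5/1.2,b/2.5/2,c/4/1.2,y/4/0}{(x)--(a)--(d)--(y)--(c)--(d)--(b)--(p)--(a) (x)--(p)--(d)}
  \obs{$F_7$}{x/0/0,a/1/0,d/2.5/0,p/1.5/1.2,b/2.5/2,c/4/1.2,y/4/0}{(x)--(a)--(d)--(y)--(c)--(d)--(b)--(p)--(a) (x)--(p)--(d) (p)--(c)}
  \obs{$F_8$}{d/2/1,x/0.5/0.4,a/0.5/1.6,b/2.3/2.2,p/3.5/1.6,c/3.5/0.4,y/2.3/-0.2}{(d)--(x)--(a)--(d)--(b)--(p)--(d)--(c)--(y)--(d)}
  \obs{$F_9$}{d/2/1,x/0.5/0.4,a/0.5/1.6,b/2.3/2.2,p/3.5/1.6,c/3.5/0.4,y/2.3/-0.2}{(d)--(x)--(a)--(d)--(b)--(p)--(d)--(c)--(y)--(d) (p)--(c)}
  \obs{$F_{10}$}{d/2/0,p/1.4/1.3,q/2.6/1.3,b/2/2.2,x/0/0.2,a/0.2/1.3,y/4/0.2,c/3.8/1.3}{(x)--(a)--(p)--(x)--(d)--(a) (d)--(p)--(b)--(q)--(p) (b)--(d)--(q)--(c)--(y)--(q) (c)--(d)--(y)}
  \par\bigskip
  \obs{$F_{11}$}{x/0/0,a/0/1,p/1.2/1,q/2.8/1,z/2/2,b/2/0,c/4/1,y/4/0}{(x)--(a)--(p)--(q)--(c)--(y) (p)--(z)--(q)--(b)--(p)}
  \obs{$F_{12}$}{x/0/0,a/0/1,p/1.2/1,q/2.8/1,z/2/2,b/2/0,c/4/1,y/4/0}{(x)--(a)--(p)--(q)--(c)--(y) (p)--(z)--(q)--(b)--(p)--(x)}
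  \obs{$F_{13}$}{x/0/0,a/0/1,p/1.2/1,q/2.8/1,z/2/2,b/2/0,c/4/1,y/4/0}{(x)--(a)--(p)--(q)--(c)--(y)--(q) (p)--(z)--(q)--(b)--(p)--(x)}
  \obs{$F_{14}$}{C/0/0,B/0/2,D/1.2/1,d/2.8/1,b/4/2,c/4/0}{(C)--(D)--(B) (D)--(d) (b)--(d)--(c)}
  \obs{$F_{15}$}{C/0/1,Q/1.2/1,z/2.8/1,c/4/1,x/0.8/2,a/2/2,b/2/0}{(C)--(Q)--(z)--(c) (Q)--(x)--(a)--(Q) (a)--(z)--(b)--(Q)}
  \par\bigskip
  \obs{$F_{16}$}{Q/1.2/1,d/2.8/1,x/1.2/2.2,a/2.8/2.2,b/1.2/-0.2,q/2.8/-0.2,c/4/0.4,C/0/1.8}{(Q)--(x)--(a)--(d)--(Q)--(a) (x)--(d) (Q)--(b)--(q)--(d)--(b) (Q)--(q)--(c)--(d) (Q)--(C)--(d)}
  \obs{$F_{17}$}{Q/1.2/1,d/2.8/1,x/1.2/2.2,a/2.8/2.2,b/1.2/-0.2,q/2.8/-0.2,c/4/0.4,C/0/1.8}{(Q)--(x)--(a)--(d)--(Q)--(a) (x)--(d) (Q)--(b)--(q)--(d)--(b) (Q)--(q)--(c)--(d) (Q)--(C)}
  \obs{$F_{18}$}{Q/1.2/1,d/2.8/1,z/2/2,b/2/0,c/4/1,x/0/1.2,a/0.6/2,C/0/0}{(C)--(Q)--(x)--(a)--(Q)--(d)--(c) (Q)--(z)--(d)--(b)--(Q)}
  \obs{$F_{19}$}{C/0/1,Q/0.9/1,q/3.1/1,c/4/1,x/2/2.2,a/2/1.4,p/2/0.6,b/2/-0.2}{(C)--(Q)--(q)--(c) (Q)--(x)--(q)--(a)--(Q)--(p)--(q)--(b)--(Q) (x)--(a) (p)--(b)}
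  \obs{$F_{20}$}{C/0/1,Q/0.9/1,q/3.1/1,c/4/1,x/2/2.2,a/2/1.4,p/2/0.6,b/2/-0.2}{(C)--(Q)--(q)--(c) (Q)--(x)--(q)--(a)--(Q)--(p)--(q)--(b)--(Q) (x)--(a)--(p)--(b)}
  \par\bigskip
  \obs{$F_{21}$}{d/2/1,C/0.8/-0.2,Q/0.2/1,B/0.8/2.2,c/3.2/-0.2,q/3.8/1,b/3.2/2.2}{(d)--(C)--(Q)--(B)--(d)--(Q) (d)--(c)--(q)--(b)--(d)--(q)}
  \obs{$F_{22}$}{D/1.2/1,d/2.8/1,Q/1.2/2.2,B/2.8/2.2,q/2.8/-0.2,b/1.2/-0.2,C/0/1.6,c/4/0.4}{(D)--(Q)--(B)--(d)--(D)--(B) (Q)--(d) (D)--(b)--(q)--(d)--(b) (D)--(q)--(c)--(d) (D)--(C)--(Q)}
  \obs{$F_{23}$}{C/0/0,B/0/2,D/1/1,a/2/1,d/3/1,b/4/2,c/4/0}{(C)--(D)--(B) (D)--(a)--(d) (b)--(d)--(c)}
  \obs{$F_{24}$}{C/0/0,B/0/2,D/0.8/1,A/1.6/1,a/2.4/1,d/3.2/1,b/4/2,c/4/0}{(C)--(D)--(B) (D)--(A) (a)--(d) (b)--(d)--(c)}
  \obs{$F_{25}$}{C/0/0,B/0/2,D/0.8/1,A/1.6/1,a/2.4/1,d/3.2/1,b/4/2,c/4/0}{(C)--(D)--(B) (D)--(A)--(a)--(d) (b)--(d)--(c)}
  \par\bigskip
  \obs{$F_{26}$}{C/0/1,D/1/1,a/2/1.8,A/2/0.2,d/3/1,c/4/1,B/0.9/2.2,b/3.1/-0.2}{(C)--(D)--(a)--(d)--(c) (D)--(A)--(d) (a)--(A) (D)--(B)--(a) (A)--(b)--(d)}
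  \obs{net}{a/1.2/0,b/2.8/0,d/2/1.2,x/0/0,y/4/0,s/2/2.2}{(x)--(a)--(b)--(y) (a)--(d)--(b) (d)--(s)}
  \obs{tent}{x/0.4/0,a/2/0,y/3.6/0,p/1.2/1.1,d/2.8/1.1,s/2/2.2}{(x)--(a)--(y)--(d)--(s)--(p)--(x) (p)--(d)--(a)--(p)}
  \obs{rising sun}{x/0/0,a/1.3/0,b/2.7/0,y/4/0,p/1.3/1.2,d/2.7/1.2,s/2/2.2}{(x)--(a)--(b)--(y)--(d)--(s)--(p)--(x) (p)--(d)--(a)--(p)--(b)--(d)}
  \caption{The 29 chordal minimal forbidden induced subgraphs of paired threshold graphs.  Table~\ref{tab:cliques} defines $F_1,\ldots,F_{26}$ with named vertices.}
  \label{fig:list}
\end{figure}

The proof goes through interval models.  In a model, the three leaves of an induced claw are ordered from left to right.  We call the model a \emph{broom model} if, for every induced claw, the intervals lying entirely to the left of its middle leaf are pairwise disjoint.  A broom ordering asks for more, since it also requires certain neighborhoods to be consecutive.  We show that this extra requirement amounts to excluding a single graph.

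\begin{theorem}\label{thm:model}
  A graph is a paired threshold graph if and only if it has a broom model and no induced $F_1$.
\end{theorem}

To obtain Theorem~\ref{thm:list}, we first rearrange a model so that no middle leaf has an edge on each side.  If neither this model nor its mirror image is a broom model, then the leftmost and the rightmost middle leaves lead to a graph of the list.  No computer search is involved.

A forbidden subgraph certifies that a graph is outside the class, and a representation certifies that it is inside.  The weights constructed in \cite{RPBM18,RCW20} are fractions whose denominators may gain a factor of about $n$ at each step along a path, where $n$ is the number of vertices.  Small integers suffice.  For this we extend the tree-traversal construction that Corneil et al.~\cite{CKNOS95} used for unit interval graphs.

\begin{theorem}\label{thm:weights}
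  Every paired threshold graph on $n$ vertices has a representation with $T_+=T_-=2n$ and integer weights at most $2n^2+n$.  There are paired threshold graphs for which every representation with integer weights has $T_-=\Omega(n)$ and largest weight $\Omega(n^2)$.
\end{theorem}

Finally, we strengthen the recognition theorem of \cite{RCW20} by attaching a certificate to both answers.  Our algorithm does not call theirs, and it needs no recognition algorithm for general interval graphs.

\begin{theorem}\label{thm:algorithm}
  There is an $O(n+m)$-time algorithm that, on a graph with $n$ vertices and $m$ edges, returns either a representation as in Theorem~\ref{thm:weights} or an induced subgraph listed in Theorem~\ref{thm:list}.
\end{theorem}

\section{Preliminaries}

Graphs are finite, simple, and nonempty, and ``contains'' always refers to induced subgraphs.  We write $N(v)$ and $N[v]$ for open and closed neighborhoods, and $N(X)$ for the set of vertices outside $X$ that have a neighbor in $X$.  Vertices with the same closed (open) neighborhood are \emph{true} (\emph{false}) \emph{twins}.  A vertex is \emph{simplicial} if its neighbors form a clique.  Two vertices are \emph{comparable} if the open neighborhood of one contains that of the other, and a \emph{chain} is a set of pairwise comparable vertices.  A chain is necessarily independent.  The vertex set of a threshold graph can be partitioned into a clique and a chain \cite{CH77}.

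A vertex outside $X$ is \emph{complete} to $X$ if it is adjacent to all of $X$, and a set is complete to $X$ if all its vertices are.  A vertex outside $X$ is \emph{mixed} on $X$ if it has both a neighbor and a nonneighbor there; if $G[X]$ is connected, it is then adjacent to exactly one end of some edge of $G[X]$.  We identify a component with its vertex set and call it \emph{nontrivial} if it has an edge.  The induced claw with center $d$ and leaves $a,b,c$ is written $(d;a,b,c)$.

An \emph{interval model} assigns an interval $[\lp{v},\rp{v}]$ to each vertex $v$ so that adjacency is intersection.  We take all $2n$ endpoints to be distinct and do not distinguish a vertex from its interval.  Write $u\prec v$ if $\rp{u}<\lp{v}$, and let
\[
  L(v)=\{u\mid u\prec v\},\qquad R(v)=\{u\mid v\prec u\}.
\]
The sets $L(v)$ are totally ordered by inclusion, and so are the sets $R(v)$.  We say that $d$ \emph{covers} $b$ if $d$ has a neighbor in $L(b)$ and a neighbor in $R(b)$.  The covered vertices are exactly the middle leaves of claws.  Hence a broom model is one in which $L(b)$ is independent for every covered vertex $b$.

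We use the following facts, and their mirror images, without comment.
\begin{itemize}
\item If $d$ covers $b$, then $N[b]\subseteq N[d]$.
\item If $A$ is a component of $G[L(b)]$, then $N(A)\subseteq N(b)$.
\item A common neighbor of $b$ and $u\in L(b)$ contains $[\rp{u},\lp{b}]$, so it is adjacent to every vertex of $L(b)$ that ends after $u$.
\end{itemize}

\begin{theorem}[Lekkerkerker and Boland \cite{LB62}]\label{thm:LB}
  The minimal graphs without an interval model are the holes and the following:
  \begin{enumerate}[(1)]
  \item the claw with each edge subdivided once;
  \item $F_1$ with a pendant vertex attached to the middle of its induced five-vertex path;
  \item for $k\ge 2$, the graph $\dag_k$, made of a path $xb_1\cdots b_ky$, a vertex $d$ adjacent to $b_1,\ldots,b_k$, and a vertex $s$ adjacent to $d$;
  \item for $k\ge 1$, the graph $\ddag_k$, made of a path $xb_1\cdots b_ky$, a triangle $spd$, and the edges from $p$ to $x,b_1,\ldots,b_k$ and from $d$ to $b_1,\ldots,b_k,y$.
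  \end{enumerate}
\end{theorem}
The net, the tent, and the rising sun are $\dag_2$, $\ddag_1$, and $\ddag_2$, respectively.

In an \emph{umbrella ordering} of a graph, every vertex lying between the ends of an edge is adjacent to both ends.

\begin{proposition}[\cite{LO93,DHH96,CKNOS95}]\label{prop:umbrella}
  The graphs with an umbrella ordering are exactly the unit interval graphs.  In linear time one can find such an ordering or decide that none exists.  For a connected graph, it is unique up to reversal and permutation of true twins.
\end{proposition}

We need a version of Roberts' theorem on claw-free interval graphs \cite{Rob69} that keeps track of the left end of the model.

\begin{proposition}\label{prop:uncovered}
  If no vertex is covered in a model of $G$, then $G$ has an umbrella ordering whose first vertex $u$ satisfies $\{v\mid L(v)=\emptyset\}\subseteq N[u]$.
\end{proposition}
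\begin{proof}
  Sort the vertices by increasing $L(v)$, breaking ties by decreasing $R(v)$.  If $L(x)\subsetneq L(y)$ and $R(x)\subsetneq R(y)$, then $x$ covers $y$.  Hence $L(x)\subseteq L(y)$ and $R(x)\supseteq R(y)$ whenever $x$ precedes $y$; in particular, $x\prec y$ if they are nonadjacent.  Let $x,y,z$ occur in this order.  If $xy\notin E(G)$, then $x\in L(y)\subseteq L(z)$, and if $yz\notin E(G)$, then $z\in R(y)\subseteq R(x)$.  In both cases $xz\notin E(G)$, so this is an umbrella ordering.  The vertices $v$ with $L(v)=\emptyset$ form a clique that includes the first vertex.
\end{proof}

\section{Characterization}

The next definition is the paired threshold partition of \cite{RCW20} without its consecutiveness condition.

\begin{definition}
  A set $I\subsetneq V(G)$ is a \emph{bristle set} if it is a chain and $G-I$ has an umbrella ordering $u_1,\ldots,u_s$ with $N(I)\subseteq N[u_1]$.  Such an ordering is a \emph{handle} for $I$.
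\end{definition}

We number $I=\{v_1,\ldots,v_h\}$ so that $N(v_1)\subseteq\cdots\subseteq N(v_h)$.  The set $N[u_1]\setminus I$ is a clique and an initial segment of the handle; we denote it by $K=\{u_1,\ldots,u_k\}$.

\begin{lemma}\label{lem:bristle}
  A graph has a broom model if and only if it has a bristle set.  More precisely, in a broom model, let $b$ be the covered vertex that starts last.  Then $L(b)$ is a bristle set, and $N(v)\subseteq N(b)$ for all $v\in L(b)$.  If no vertex is covered, then $\emptyset$ is a bristle set.
\end{lemma}
\begin{proof}
  The last assertion is Proposition~\ref{prop:uncovered}.  Suppose that $b$ exists.  The set $I=L(b)$ is independent, and every vertex outside it ends after $\lp{b}$.  A neighbor of $v\in I$ therefore contains $[\rp{v},\lp{b}]$.  It follows that $I$ is a chain, that $N(I)\subseteq N(b)$, and that no vertex of $G-I$ lies to the left of a vertex of $N(I)$.  Every covered vertex $z$ has $L(z)\subseteq I$, so no vertex is covered in the restriction of the model to $G-I$.  Proposition~\ref{prop:uncovered} now gives a handle.

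  Conversely, let $I$ be a bristle set.  The ordering $v_1,\ldots,v_h,u_1,\ldots,u_s$ satisfies
  \begin{equation}\label{eq:order}
    x<y<z\text{ and }xz\in E(G)\quad\Longrightarrow\quad yz\in E(G).
  \end{equation}
  Indeed, this follows from the chain if $y\in I$, from $N(I)\subseteq K$ if $x\in I$ and $y\notin I$, and from the umbrella ordering if $x\notin I$.  Let each vertex $v$ end at its position in the ordering and start slightly before the position of the first vertex of $N[v]$.  By \eqref{eq:order} this is a model of $G$.  Suppose that $d$ covers $b$.  Let $a$ be the last vertex of $L(b)$, and let $c\in N(d)\cap R(b)$.  Then $(d;a,b,c)$ is a claw whose first vertex is $a$.  Since $G-I$ is claw-free, $a\in I$, and hence $L(b)\subseteq I$.
\end{proof}

\begin{lemma}\label{lem:necessary}
  A paired threshold graph has a bristle set and does not contain $F_1$.
\end{lemma}
\begin{proof}
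  As in \cite{RCW20}, we sort the vertices by weight.  This ordering satisfies \eqref{eq:order}, because replacing $x$ by $y$ neither decreases the sum nor increases the difference.  Call $v$ \emph{light} if $w(v)<T_+/2$, and \emph{heavy} otherwise.  The neighbors of a light vertex are heavy, so by \eqref{eq:order} the light vertices are simplicial and form a chain.  Adjacency between heavy vertices depends only on the difference, so they are in an umbrella ordering.  By \eqref{eq:order} it is a handle for the set of light vertices.  (If no vertex is heavy, the graph is edgeless and $\emptyset$ is a bristle set.)

  The class is hereditary, so it remains to exclude a representation of $F_1$.  This graph consists of a path $apbqc$ and a universal vertex $d$.  Only $a$ and $c$ are simplicial, and they are incomparable, so we may assume that all vertices other than $a$ are heavy.  Up to reversal, the only umbrella ordering of $F_1-a$ is $p,b,d,q,c$.  Thus $w(b)$ lies between $w(p)$ and $w(d)$.  The weights that make a vertex adjacent to $a$ form an interval, so $ab$ would be an edge, a contradiction.
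\end{proof}

For the converse, fix a bristle set $I$.  For $u\in K$, let $e(u)=|I\setminus N(u)|$, so that $uv_i\in E(G)$ if and only if $e(u)<i$.  We call a handle \emph{sorted} if, for some $t$,
\[
  e(u_1)\ge\cdots\ge e(u_t)\le\cdots\le e(u_k).
\]

\begin{lemma}\label{lem:sorted}
  Given a bristle set and a handle, we can in linear time either find a sorted handle or conclude that $G$ contains $F_1$.
\end{lemma}
\begin{proof}
  The closed neighborhoods in $G-I$ of $u_1,\ldots,u_k$ are initial segments of the handle, of nondecreasing length.  Divide $K$ into \emph{blocks} on which this neighborhood is constant.  Permuting a block gives another handle.

  Assume that $G$ does not contain $F_1$.  We claim that
  \begin{equation}\label{eq:valley}
    e(y)\le\max\{e(x),e(z)\}
  \end{equation}
  whenever $x,y,z$ lie in three different blocks, in this order.  Otherwise $v=v_{e(y)}$ is adjacent to $x$ and $z$ but not to $y$.  In $G-I$, choose $r\in N[y]\setminus N[x]$ and $r'\in N[z]\setminus N[y]$.  They are outside $K$, hence nonadjacent to $v$.  Since $r$ lies between $z$ and $r'$, it is adjacent to both.  Thus $vxyrr'$ is an induced path in $N(z)$, a contradiction.

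  Let $B$ be a block in which $e$ attains its minimum.  Let $\alpha$ and $\beta$ be the minima of $e$ over the blocks before and after $B$, respectively, with $\min\emptyset=\infty$.  Sort each block before $B$ by nonincreasing $e$, and each block after $B$ by nondecreasing $e$.  Applying \eqref{eq:valley} with a minimizer in $B$ as $z$ or as $x$, we see that $e$ is now nonincreasing on the whole part before $B$ and nondecreasing on the whole part after it.  Also $e\le\max\{\alpha,\beta\}$ on $B$.  Sort $B$ by nonincreasing $e$ if $\alpha\ge\beta$, and by nondecreasing $e$ otherwise.  The handle is then sorted.

  On any input, this rearrangement takes linear time by bucket sort.  If the result is not sorted, then $G$ contains $F_1$.
\end{proof}

\begin{lemma}\label{lem:weights}
  Given a bristle set and a sorted handle, we can compute in linear time a representation with $T_+=T_-=2n$ and integer weights at most $2n^2+n$.
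\end{lemma}
\begin{proof}
  For $j>k$, let $\pi(j)$ be the largest $i<j$ with $u_iu_j\notin E(G)$.  By the umbrella property, $\pi$ is nondecreasing, and for $i<j$ we have $u_iu_j\notin E(G)$ exactly when $i\le\pi(j)$.  Form a forest with roots $u_1,\ldots,u_k$ in which $u_{\pi(j)}$ is the parent of $u_j$.  Let $\delta(u)$ be the depth of $u$, the roots having depth zero.  Traverse the forest in preorder, taking roots and siblings by increasing index.  Since $\pi$ is nondecreasing, induction shows that $\delta(u_j)$ is nondecreasing in $j$, and that vertices of equal depth are visited by increasing index.

  Extend $e$ to the forest by giving each vertex the value of its root.  Let $P^-$ be the part of the preorder before $u_t$, and $P^+$ the rest.  Then $e$ is nondecreasing along $P^+$ and along the reversal of $P^-$.  Give $u$ the key $e(u)$ and $v_i$ the key $i-\frac12$.  Merge these two sequences and $v_1,\ldots,v_h$ by key, keeping the order within each of the three.  Let $\rho(x)\in\{1,\ldots,n\}$ be the position of $x$ in the result.  Put $g(u)=-\rho(u)$ on $P^-$ and $g(u)=\rho(u)$ on $P^+$.  Then $g$ increases strictly along the preorder.  Define
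  \[
    w(v_i)=\rho(v_i),\qquad w(u_j)=2n\,(\delta(u_j)+1)+g(u_j).
  \]
  These are positive integers not exceeding $2n^2+n$, and they can be computed in linear time.  To check them, we use that $\rho(x)+\rho(y)<2n$ for $x\ne y$.

  Case 1, two vertices of $I$.  They are nonadjacent, and their weight sum is less than $2n$.

  Case 2, $v_i\in I$ and $u\notin I$.  If $u\notin K$, they are nonadjacent, and $w(u)-w(v_i)>2n$.  If $u\in K$, the two threshold conditions together say $|g(u)|\le\rho(v_i)$.  This is equivalent to $e(u)<i$, hence to adjacency.

  Case 3, $u_i$ and $u_j$ with $i<j$.  The weight sum exceeds $2n$.  Any two values of $g$ differ by less than $2n$, so $w$ increases along the handle, and weights of equal depth differ by less than $2n$.  This settles the case $j\le k$.  For $j>k$, monotonicity leaves only $i=\pi(j)$ and $i=\pi(j)+1$ to check.  If $i=\pi(j)$, then $u_i$ is visited before its child $u_j$, so $w(u_j)-w(u_i)>2n$.  If $i=\pi(j)+1$, then either $\delta(u_i)=\delta(u_j)$, or $u_i$ has the depth of $u_{\pi(j)}$ and is visited after the whole subtree of that vertex.  In both cases $w(u_j)-w(u_i)<2n$.
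\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:model} and~\ref{thm:weights}]
  Lemmas~\ref{lem:bristle}--\ref{lem:weights} give everything except the lower bounds.  Take a clique $c_1,\ldots,c_r$, an independent set $a_1,\ldots,a_r$ with $N(a_i)=\{c_1,\ldots,c_i\}$, and $r$ further components that are single edges.  This graph has $4r$ vertices, has the bristle set $\{a_1,\ldots,a_r\}$, and contains no $P_4$.  So it is a paired threshold graph.  Consider a representation with integer weights.  No two of the $c_i$ are true twins, so their weights are distinct, and $T_-\ge r-1$.  Each of the $r$ further edges has a heavy end.  These ends are pairwise nonadjacent, so their weights differ by more than $T_-$.  The largest weight therefore exceeds $r(r-1)$.
\end{proof}

We turn to Theorem~\ref{thm:list}.  Table~\ref{tab:cliques} defines $F_1,\ldots,F_{26}$ by their maximal cliques.  The cliques containing any one vertex are listed consecutively, so each row also describes an interval model.  We call an interval graph \emph{clean} if it contains none of these 26 graphs.

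\begin{table}[t]
  \centering\small
  \begin{tabular}{ll@{\qquad}ll}
    \toprule
    $F_1$ & $dap\mid dpb\mid dbq\mid dqc$ & $F_{14}$ & $c'd'\mid b'd'\mid d'd\mid db\mid dc$\\
    $F_2$ & $xa\mid ad\mid db\mid dc\mid cy$ & $F_{15}$ & $c'q'\mid q'xa\mid q'az\mid q'bz\mid zc$\\
    $F_3$ & $xa\mid ad\mid dbp\mid dcy$ & $F_{16}$ & $c'q'd\mid q'xad\mid q'bqd\mid dqc$\\
    $F_4$ & $xa\mid ad\mid dbp\mid dpc\mid dcy$ & $F_{17}$ & $c'q'\mid q'xad\mid q'bqd\mid dqc$\\
    $F_5$ & $xa\mid apd\mid dbp\mid dcy$ & $F_{18}$ & $c'q'\mid q'xa\mid q'zd\mid q'bd\mid dc$\\
    $F_6$ & $xap\mid apd\mid dbp\mid dcy$ & $F_{19}$ & $c'q'\mid q'xaq\mid q'pbq\mid qc$\\
    $F_7$ & $xap\mid apd\mid dbp\mid dpc\mid dcy$ & $F_{20}$ & $c'q'\mid q'xaq\mid q'apq\mid q'pbq\mid qc$\\
    $F_8$ & $xad\mid dbp\mid dcy$ & $F_{21}$ & $c'q'd\mid b'q'd\mid dqb\mid dqc$\\
    $F_9$ & $xad\mid dbp\mid dpc\mid dcy$ & $F_{22}$ & $c'q'd'\mid b'q'd'd\mid d'dqb\mid dqc$\\
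    $F_{10}$ & $xapd\mid dbpq\mid dqcy$ & $F_{23}$ & $c'd'\mid b'd'\mid d'a\mid ad\mid db\mid dc$\\
    $F_{11}$ & $xa\mid ap\mid pzq\mid pbq\mid qc\mid cy$ & $F_{24}$ & $c'd'\mid b'd'\mid d'a'\mid ad\mid db\mid dc$\\
    $F_{12}$ & $xap\mid pzq\mid pbq\mid qc\mid cy$ & $F_{25}$ & $c'd'\mid b'd'\mid d'a'\mid a'a\mid ad\mid db\mid dc$\\
    $F_{13}$ & $xap\mid pzq\mid pbq\mid qcy$ & $F_{26}$ & $c'd'\mid b'd'a\mid d'aa'\mid aa'd\mid a'db\mid dc$\\
    \bottomrule
  \end{tabular}
  \caption{The maximal cliques of $F_1,\ldots,F_{26}$.}
  \label{tab:cliques}
\end{table}

\begin{proposition}\label{prop:across}
  Let $b$ be covered in a model of a clean graph, and let $p,q$ be distinct neighbors of $b$.  If $p$ has a neighbor in $L(b)$ and $q$ has a neighbor in $R(b)$, then $p$ and $q$ are adjacent.
\end{proposition}
\begin{proof}
  Otherwise $p\prec q$, because $p$ contains $\lp{b}$ and $q$ contains $\rp{b}$.  Let $a\in L(b)$ end last and let $c\in R(b)$ start first.  Then $apbqc$ is an induced path, and with a vertex covering $b$ it forms $F_1$.
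\end{proof}

The graphs $F_1,\ldots,F_{14}$ control the covered vertices that have an edge on each side.

\begin{lemma}\label{lem:two-sides}
  Let $b$ be covered in a model of a connected clean graph $G$.  Let $A$ and $C$ be nontrivial components of $G[L(b)]$ and $G[R(b)]$, respectively.  Then $N(b)$ is complete to $A$ or complete to $C$.
\end{lemma}
\begin{proof}
  The sets $N(A)$ and $N(C)$ are nonempty subsets of $N(b)$.  We first show that they intersect.  Suppose not, and take any $p\in N(A)$ and $q\in N(C)$.  They are adjacent by Proposition~\ref{prop:across}.  Choose edges $ax$ in $A$ and $cy$ in $C$ with $pa,qc\in E(G)$.  A common neighbor $z\notin N[b]$ of $p$ and $q$ would lie in a component of $G-N[b]$ other than $A$ and $C$, and $\{x,a,p,z,b,q,c,y\}$ would induce $F_{11}$, $F_{12}$, or $F_{13}$.  So no such $z$ exists, for any choice of $p$ and $q$.

  Let $d$ cover $b$; by symmetry assume $d\notin N(A)$.  A neighbor $z$ of $d$ in $L(b)$ then lies to the right of $A$, and so it is adjacent to $p$.  Hence $z$ has no neighbor in $N(C)$.  In particular, $zq\notin E(G)$ and $d\notin N(C)$.  In the same way, a neighbor $z'$ of $d$ in $R(b)$ lies outside $C$ and is adjacent to $q$ but not to $p$.  Now $\{a,z,p,q,z',c\}$ induces $F_{14}$, a contradiction.

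  Thus $D=N(A)\cap N(C)$ is nonempty, and each of its vertices covers $b$.  No vertex is mixed on both $A$ and $C$, since it would give $F_2$ together with $b$ and an edge of each component.  Suppose that the lemma fails.  Choose anew $p\in N(b)$ not complete to $C$, and $q\in N(b)$ not complete to $A$.

  Case 1, some $d\in D$ is mixed on $A$ or on $C$.  By symmetry, $d$ is mixed on $A$ and complete to $C$.  Choose an edge $ax$ in $A$ with $da\in E(G)$ and $dx\notin E(G)$, and an edge $cy$ in $C$ with $py\notin E(G)$.  Note that $p\ne d$ and $pd\in E(G)$.  As $x$ ends before $a$, if $p$ is adjacent to $x$ then it is adjacent to $a$.  Consider $\{x,a,d,b,p,c,y\}$.  If $pa\notin E(G)$, it induces $F_3$ or $F_4$.  If $pa\in E(G)$ and $pc\notin E(G)$, it induces $F_5$ or $F_6$.  If $pa,pc\in E(G)$, then $p$ is mixed on $C$, hence complete to $A$, and the set induces $F_7$.

  Case 2, $D$ is complete to $A\cup C$.  Fix $d\in D$.  The vertices $p$ and $q$ are outside $D$ and adjacent to $d$.  Choose any edge $ax$ in $A$, and an edge $cy$ in $C$ with $py\notin E(G)$.  If $p\notin N(A)$, then $\{x,a,d,b,p,c,y\}$ induces $F_8$ or $F_9$.  So $p\in N(A)\setminus N(C)$, and symmetrically $q\in N(C)\setminus N(A)$.  By Proposition~\ref{prop:across}, $pq\in E(G)$.  If $p$ were mixed on $A$, then an edge of $A$, the vertices $p$ and $q$, and a neighbor of $q$ in $C$ would form an induced five-vertex path in $N(d)$, giving $F_1$.  So $p$ is complete to $A$, and likewise $q$ is complete to $C$.  Then $\{x,a,p,b,q,c,y,d\}$ induces $F_{10}$.
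\end{proof}

\begin{lemma}\label{lem:normal}
  A connected clean graph has a model in which, for every covered vertex $b$, at least one of $L(b)$ and $R(b)$ is independent.
\end{lemma}
\begin{proof}
  Call a vertex $v$, covered or not, \emph{inner} if both $L(v)$ and $R(v)$ contain an edge.  Take a model with the fewest inner vertices, and suppose that an inner vertex $b$ is covered.  Let $A$ and $C$ be the nontrivial components of $G[L(b)]$ and $G[R(b)]$ nearest to $b$.  By Lemma~\ref{lem:two-sides} and symmetry, $N(b)$ is complete to $C$.  Hence $N(C)=N(b)$.  This set is a clique, as all its intervals contain $\rp{b}$.

  Suppose that $G[R(b)]$ has another nontrivial component $C^*$, which must lie to the right of $C$.  Let $cy$ be an edge of $C$.  Any vertex of $N(C^*)$ covers $c$.  Since $N(A)\cup N(C^*)\subseteq N(b)\subseteq N(c)$, the sets $A$ and $C^*$ are components of $G[L(c)]$ and $G[R(c)]$.  The neighbor $y$ of $c$ is complete to neither, contradicting Lemma~\ref{lem:two-sides}.  So $R(b)\setminus C$ is independent.

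  The union of the intervals of $C$ is an interval $J$, and the vertices meeting $J$ are exactly those of $C\cup N(b)$.  Extend each interval of $N(b)$ that ends in $J$ slightly beyond $J$.  This creates no new intersection.  Then move $b$ to a short interval immediately to the right of $J$, where it meets exactly $N(b)$.  We obtain a model of $G$ in which $b$ is not inner.  The relation $\prec$ is unchanged on $V(G)\setminus\{b\}$, and every edge has an end in this set.  So every other vertex has the same edges on its left, and on its right, as before.  This contradicts the choice of the model.
\end{proof}

The remaining graphs arise when the two ends of the model are in conflict.

\begin{lemma}\label{lem:clean}
  Every clean graph $G$ has a broom model.
\end{lemma}
\begin{proof}
  We use induction on $n$.  If $G$ is disconnected, then at most one component contains a claw, because of $F_{24}$.  We place broom models of the components side by side, starting with that component.  So let $G$ be connected, and take a model as in Lemma~\ref{lem:normal}.  We may assume that neither it nor its mirror image is a broom model.

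  Let $b$ be the covered vertex that starts last, and $b'$ the covered vertex that ends first.  Then $L(b)$ and $R(b')$ each contain an edge, so $R(b)$ and $L(b')$ are independent.  If $R(b)$ had two vertices $c_1\prec c_2$, a neighbor of $c_2$ would be adjacent to $b$ and would cover $c_1$, contrary to the choice of $b$.  The same applies to $L(b')$.  Hence
  \[
    R(b)=\{c\},\quad N(c)\subseteq N(b),\qquad L(b')=\{c'\},\quad N(c')\subseteq N(b')
  \]
  for some $c$ and $c'$.  Among all vertices, $c$ starts last and $c'$ ends first.  Choose $d$ covering $b$ and $d'$ covering $b'$; then $d\in N(c)$ and $d'\in N(c')$.  Let $q$ be the neighbor of $c$ that starts last, and $q'$ the neighbor of $c'$ that ends first.  Reflecting the model exchanges primed and unprimed letters.

  We claim that $b'\prec b$.  Since $|L(b')|<|L(b)|$, we have $\lp{b'}<\lp{b}$, so it suffices to exclude $bb'\in E(G)$.  Suppose that this edge is present.  Let $a\in L(b)$ end last and let $a'\in R(b')$ start first.  Then
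  \[
    \rp{a}<\lp{b}<\rp{b'}<\lp{a'}.
  \]
  As $a\ne c'$ and $a'\ne c$, we have $a\notin L(b')$ and $a'\notin R(b)$.  So $ab'ba'$ is an induced path, and it lies in $N(d)$.  If $a'c\in E(G)$, then $c$ extends this path and we get $F_1$.  Otherwise $d$ covers $a'$, which starts after $b$.  Both are impossible, and the claim follows.  Thus $c'\prec b'\prec b\prec c$.

  Suppose next that $q'c\in E(G)$.  Then every neighbor of $c'$ contains $[\rp{c'},\lp{c}]$ and is universal.  Take a broom model of $G-c'$, put $c'$ to the left of everything, and extend the intervals of $N(c')$ to reach it.  Suppose that a vertex $z$ is now covered and has an edge on its left.  This edge has no universal end, so it avoids $c'$.  Then $z$ had this edge on its left, and was covered by $q'$, already in the model of $G-c'$, which is impossible.  So we have a broom model of $G$.  By symmetry, we may assume from now on that $q'c,qc'\notin E(G)$.

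  \medskip
  Case 1, $q'b\in E(G)$ or $qb'\in E(G)$.  By symmetry assume the former.  Every neighbor of $c'$ then contains $[\rp{c'},\lp{b}]$.  So $N(c')$ is complete to $L(b)$, and $c'$ has no neighbor in $L(b)$.  By Proposition~\ref{prop:across}, $q'$ is complete to $N(c)$.  Let $X$ be the set of nonisolated vertices of $G[L(b)]$.  It is nonempty and lies to the right of $c'$.  We show that $N(b)$ is complete to $X$.

  Let $ax$ be any edge in $X$.  If $z\in N(c)$ is adjacent to $a$ but not to $x$, then $c'\prec x\prec z$, and $\{c',q',x,a,z,b,c\}$ induces $F_{15}$.  So no vertex of $N(c)$ is mixed on a component of $G[L(b)]$.  Suppose that $q$ is adjacent to neither $a$ nor $x$.  If $d$ is adjacent to both, then $\{c',q',x,a,b,q,d,c\}$ induces $F_{16}$ or $F_{17}$.  If $d$ is adjacent to neither, then $c'\prec x\prec d$, and a neighbor $z$ of $d$ in $L(b)$ lies in a component of $G[L(b)]$ containing none of $c',a,x$.  Then $\{c',q',x,a,z,b,d,c\}$ induces $F_{18}$.  Hence $q$ is complete to $X$.  In particular $q$ covers $b$, and by the choice of $q$ all of $N(c)$ is complete to $X$.

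  It remains to consider a vertex $p\in N(b)$ adjacent to neither $c$ nor $c'$.  It is adjacent to $q$.  If it started after $b$, it would be covered by $q$, contrary to the choice of $b$.  So it contains $\lp{b}$ and is adjacent to $q'$.  If $p$ had a nonneighbor $x\in X$, then for a neighbor $a$ of $x$ in $X$ the set $\{c',q',x,a,p,b,q,c\}$ would induce $F_{19}$ or $F_{20}$.  Therefore $N(b)$ is complete to $X$.  It is a clique, since all its intervals contain $\lp{b}$.

  An induced $2K_2$ or $P_4$ in $X$ would form $F_{19}$ or $F_{20}$ with $c',q',q,c$.  As $G$ has no hole, $G[X]$ is a threshold graph.  Partition $X$ into a clique $Q$ and a chain $Y$ of $G[X]$.  In $G$, the neighborhoods of the vertices of $Y$ are nested supersets of $N(b)$, and those of the vertices of $L(b)\setminus X$ are nested subsets of $N(b)$.  Thus $I=(L(b)\setminus Q)\cup\{b\}$ is a chain.  The graph $G-I$ consists of $c$ and the clique $Q\cup N(b)$, which includes $N(I)$.  Listing first the vertices of this clique nonadjacent to $c$, then those adjacent to $c$, and finally $c$, we get a handle.  Lemma~\ref{lem:bristle} gives a broom model.

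  \medskip
  Case 2, $q'\prec b$ and $b'\prec q$.  We show that this case cannot occur.  The only possible edge between the induced paths $c'q'b'$ and $bqc$ is $q'q$, and it is absent because of $F_{14}$.  If $dc'\in E(G)$, then $d$ is universal and forms $F_{21}$ with these paths.  So $dc'\notin E(G)$, and similarly $d'c\notin E(G)$.

  If both $db'$ and $d'b$ are edges, then Proposition~\ref{prop:across} gives the edges $dq'$, $d'q$, and $dd'$, and $\{c',q',b',d',d,b,q,c\}$ induces $F_{22}$.  By symmetry we may thus assume $d'\prec b$.  Then
  \begin{equation}\label{eq:far}
    N(d')\cap N(c)\cap R(b')=\emptyset,
  \end{equation}
  since a vertex in this set would form $F_{14}$ with $c',b',d',b,c$.  Let $a'$ now denote any neighbor of $d'$ in $R(b')$.  By \eqref{eq:far}, neither $a'c$ nor $d'q$ is an edge.

  Suppose that $db'\in E(G)$.  Then $d$ contains $[\rp{b'},\lp{c}]$, so it is complete to $\{b',d',a',b,q,c\}$.  If $a'q\in E(G)$, then $b'd'a'qc$ is an induced path, and we get $F_1$.  Otherwise $a'b\notin E(G)$ by Proposition~\ref{prop:across}, and the paths $b'd'a'$ and $bqc$ form $F_{21}$ with $d$.

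  Hence $b'\prec d$, and the situation is symmetric again.  By \eqref{eq:far}, $d'\prec d$.  Let $a$ be any neighbor of $d$ in $L(b)$; the mirror image of \eqref{eq:far} gives $ac'\notin E(G)$.  If $a'$ is adjacent to $d$ but not to $b$, then $\{c',b',d',a',d,b,c\}$ induces $F_{23}$.  Since $d$ covers $b$, it follows that $a'$ is adjacent to both or neither of $b$ and $d$.  In particular, $a'\ne a$.  Likewise, $a$ is adjacent to both or neither of $b'$ and $d'$.  If ``neither'' holds for both $a$ and $a'$, then the claws $(d';c',b',a')$ and $(d;a,b,c)$ induce $F_{24}$ or $F_{25}$.  So by symmetry $a'$ is adjacent to $b$ and $d$.  Then $a'$ contains $[\rp{d'},\lp{b}]$.  This interval contains $\rp{a}$, because $\rp{d'}<\lp{d}<\rp{a}$, and so $aa'\in E(G)$.  If $a$ is adjacent to neither $b'$ nor $d'$, then $\{c',b',d',a',a,b\}$ induces $F_{14}$.  If it is adjacent to both, then the two claws induce $F_{26}$.
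\end{proof}

It remains to see that no graph can be dropped from the list.  Table~\ref{tab:check} records the data for this verification.

\begin{table}[t]
  \centering\footnotesize
  \renewcommand{\arraystretch}{1.15}
  \begin{tabular}{lll}
    \toprule
    $F$ & claws & $v$: a bristle set of $F-v$\\
    \midrule
    $F_2$ & $(d;a,b,c)$ & $a,b,d$: $\emptyset$;\ \ $x$: $\{b\}$\\
    $F_3$ & $(d;a,b,y)$ & $a,d$: $\emptyset$;\ \ $x$: $\{a\}$;\ \ $p$: $\{b\}$\\
    $F_4$ & $(d;a,b,y)$ & $a,d$: $\emptyset$;\ \ $x$: $\{a\}$;\ \ $p$: $\{b\}$;\ \ $b$: $\{y\}$\\
    $F_5,F_6$ & $(d;a,b,y)$ & $a,b,d$: $\emptyset$;\ \ $x$: $\{a\}$;\ \ $p$: $\{b\}$;\ \ $c$: $\{y\}$\\
    $F_7$ & $(d;a,b,y)$ & $b$: $\emptyset$;\ \ $x,p$: $\{b\}$;\ \ $a$: $\{x,b\}$\\
    $F_8$ & $(d;a,b,y)$ & $d$: $\emptyset$;\ \ $x$: $\{a\}$\\
    $F_9$ & $(d;a,b,y)$ & $d$: $\emptyset$;\ \ $x$: $\{a\}$;\ \ $p$: $\{b\}$;\ \ $b$: $\{y\}$\\
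    $F_{10}$ & $(d;a,b,y)$ & $b,d$: $\emptyset$;\ \ $x$: $\{a\}$;\ \ $p$: $\{b\}$\\
    $F_{11}$ & see the proof & $z$: $\emptyset$;\ \ $a,p$: $\{z\}$;\ \ $x$: $\{a,z\}$\\
    $F_{12}$ & see the proof & $z$: $\emptyset$;\ \ $p,q,c$: $\{z\}$;\ \ $x$: $\{a,z\}$;\ \ $y$: $\{c,z\}$\\
    $F_{13}$ & see the proof & $z$: $\emptyset$;\ \ $p$: $\{z\}$;\ \ $x$: $\{a,z\}$\\
    $F_{14}$ & $(d';\lo{c'},\lo{b'},d)$, $(d;d',\lo{b},\lo{c})$ & $c',d'$: $\{c\}$\\
    $F_{15}$ & $(q';\lo{c'},x,b)$, $(z;a,b,\lo{c})$ & $c',q'$: $\{c\}$;\ \ $a,b,c,z$: $\{c'\}$;\ \ $x$: $\{c',a\}$\\
    $F_{16},F_{17}$ & $(q';\lo{c'},a,b)$, $(d;a,b,\lo{c})$ & $c'$: $\{c\}$;\ \ $b,c,d$: $\{c'\}$;\ \ $x$: $\{c',a\}$;\ \ $q$: $\{c',b\}$;\ \ $q'$: $\{c',c\}$\\
    $F_{18}$ & see the proof & $c',q'$: $\{c,b\}$;\ \ $c,d$: $\{c',z\}$;\ \ $z$: $\{c'\}$;\ \ $x$: $\{c',a,z\}$\\
    $F_{19}$ & $(q';\lo{c'},x,b)$, $(q;x,b,\lo{c})$ & $c',q'$: $\{c\}$;\ \ $x$: $\{c',a\}$\\
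    $F_{20}$ & $(q';\lo{c'},x,b)$, $(q;x,b,\lo{c})$ & $c',q'$: $\{c\}$;\ \ $x$: $\{c',a\}$;\ \ $a$: $\{c',x\}$\\
    $F_{21}$ & $(d;\lo{c'},\lo{b'},b)$, $(d;b',\lo{b},\lo{c})$ & $d$: $\emptyset$;\ \ $c'$: $\{c\}$;\ \ $q'$: $\{c',b'\}$\\
    $F_{22}$ & $(d';\lo{c'},b',b)$, $(d;b',b,\lo{c})$ & $c',b',d'$: $\{c\}$;\ \ $q'$: $\{c',b'\}$\\
    $F_{23}$ & $(d';\lo{c'},\lo{b'},a)$, $(d;a,\lo{b},\lo{c})$ & $c',d',a$: $\{c\}$\\
    $F_{24}$ & $(d';\lo{c'},\lo{b'},\lo{a'})$, $(d;\lo{a},\lo{b},\lo{c})$ & $c',d'$: $\{c\}$\\
    $F_{25}$ & $(d';\lo{c'},\lo{b'},a')$, $(d;a,\lo{b},\lo{c})$ & $c',d',a'$: $\{c\}$\\
    $F_{26}$ & $(d';\lo{c'},b',a')$, $(d;a,b,\lo{c})$ & $c',b',d',a'$: $\{c\}$\\
    \bottomrule
  \end{tabular}
  \caption{Data for Lemma~\ref{lem:minimal}.  The loose leaves of each claw are underlined.  The last column treats every vertex $v$ up to automorphisms of $F$.}
  \label{tab:check}
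\end{table}

\begin{lemma}\label{lem:minimal}
  None of $F_1,\ldots,F_{26}$ is a paired threshold graph, and each becomes one when any vertex is deleted.
\end{lemma}
\begin{proof}
  Lemma~\ref{lem:necessary} excludes $F_1$.  Its proper induced subgraphs have at most five vertices, so they are clean, and Lemma~\ref{lem:clean} and Theorem~\ref{thm:model} apply to them.

  We show that the other graphs have no broom model.  Call a leaf $a$ of a claw with center $d$ \emph{loose} if $N(a)\subseteq N(b)\subseteq N[d]$ for another leaf $b$.  In a broom model, the leftmost leaf of a claw has no neighbor to the left of the middle leaf, so it is loose.  Moreover, the leftmost leaves of all claws belong to the bristle set of Lemma~\ref{lem:bristle}, so they are pairwise comparable.  For all but four graphs, Table~\ref{tab:check} gives either a claw with no loose leaf, or two claws such that no loose leaf of the first is comparable to a loose leaf of the second.

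  In $F_{11}$, $F_{12}$, and $F_{13}$, the leaf $a$ of $(p;a,z,b)$ is not loose.  In a broom model, $z$ or $b$ would thus lie to the left of $a$.  The path $zqb$ avoids $N[a]$, so $q\prec a$.  The claw $(q;c,z,b)$ gives $p\prec c$ in the same way.  Since $ap$ and $cq$ are edges, we get $\rp{q}<\lp{a}<\rp{p}<\lp{c}<\rp{q}$, which is absurd.  In $F_{18}$, the same argument for $(q';a,z,b)$ and the path $zdb$ gives $d\prec a$.  But in $(q';c',a,d)$ only $c'$ is loose, and $d$ is not the middle leaf because $N(d)\not\subseteq N[q']$.  This gives $a\prec d$, a contradiction.

  Now let $F$ be one of $F_2,\ldots,F_{26}$.  It does not contain $F_1$.  Indeed, the universal vertex of such a subgraph would lie in at least four maximal cliques of $F$.  Such vertices occur only in $F_4,F_7,F_9,F_{15},F_{16},F_{18},F_{20},F_{21}$, and none of their neighborhoods contains $P_5$.  For each vertex $v$, up to automorphism, Table~\ref{tab:check} lists a chain $I$ of $F-v$.  Erasing $v$ and $I$ from the row of Table~\ref{tab:cliques} leaves a claw-free graph in which $N(I)\setminus\{v\}$ lies in the first or the last maximal clique of one component.  Place this component first, reflected if necessary.  By Proposition~\ref{prop:uncovered}, $I$ is a bristle set of $F-v$.  Hence $F-v$ is a paired threshold graph.
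\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
  By Theorem~\ref{thm:model}, Theorem~\ref{thm:LB}, and Lemma~\ref{lem:minimal}, a paired threshold graph contains none of the listed graphs.  Conversely, suppose that $G$ contains none of them.  The first two graphs of Theorem~\ref{thm:LB} contain $F_2$ and $F_1$, respectively.  For $k\ge3$, deleting $b_2,\ldots,b_{k-1}$ turns $\dag_k$ into $F_2$ and $\ddag_k$ into $F_7$.  So $G$ is an interval graph, and it is clean.  By Lemma~\ref{lem:clean} and Theorem~\ref{thm:model}, it is a paired threshold graph.

  The graphs $F_i$ are minimal by Lemma~\ref{lem:minimal}.  The other listed graphs are minimal non-interval graphs, so it suffices to see that they contain no $F_i$.  Every $F_i$ contains a claw, while holes, the net, and the tent do not.  Every six-vertex induced subgraph of the rising sun has a triangle and no induced $2K_2$.  It is therefore none of $F_1$, $F_2$, and $F_{14}$, which are the $F_i$ on six vertices.

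  Finally, the degree sequences of the $F_i$ are distinct, except for the pairs $F_4,F_5$ and $F_9,F_{21}$.  The first two have different numbers of maximal cliques, and of the last two only $F_9$ has true twins.
\end{proof}

\section{Recognition}

By Lemmas~\ref{lem:sorted} and~\ref{lem:weights}, the main task in constructing a representation is to find a bristle set.  Neighborhood containment determines one up to a single vertex.  Number the vertices arbitrarily.  We say that $u$ \emph{dominates} $v$ if $N(v)\subsetneq N(u)$, or if $N(v)=N(u)$ and $u$ has the larger number.  This is a strict partial order, and it relates only nonadjacent vertices.

\begin{lemma}\label{lem:candidates}
  Let $G$ be a connected graph that has a bristle set, and let $S$ be the set of its dominated vertices.  If $S$ is a chain, then it is a bristle set.  Otherwise, for any incomparable $c_1,c_2\in S$, one of $S\setminus\{c_1\}$ and $S\setminus\{c_2\}$ is a bristle set.
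\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:bristle}, there is a bristle set that is empty or has all its neighborhoods contained in $N(b)$ for some vertex $b$ outside it.  Exchanging two false twins is an automorphism, so we may assume that $b$ has the largest number among its false twins.  This bristle set is then a subset of $S$.

  Let $I$ be a largest bristle set contained in $S$, with handle $u_1,\ldots,u_s$.  Since $N(I)$ is a clique, $G-I$ is connected, and so consecutive vertices of the handle are adjacent.  Suppose that $u_i\in S$.  It is dominated by a vertex outside $S$, which is some $u_j$.  If $1<i<j$, then $u_{i-1}\in N(u_i)\subseteq N(u_j)$, and the umbrella property makes $u_i$ and $u_j$ adjacent, a contradiction.  The case $j<i<s$ is symmetric.  So $i\in\{1,s\}$ and $s\ge2$.

  Suppose that $i=1$.  A neighbor of $u_1$ in $I$ would also be adjacent to $u_j$, although $N(I)$ is a clique.  So $u_1$ has no neighbor in $I$, and $N(I)\subseteq N(u_1)\subseteq N[u_2]$.  Then $I\cup\{u_1\}$ is a bristle set with handle $u_2,\ldots,u_s$, contrary to the choice of $I$.

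  Thus $S=I$ or $S=I\cup\{u_s\}$.  Every incomparable pair in $S$ includes $u_s$, which proves the second assertion.  If $S=I\cup\{u_s\}$ is a chain, then either $N(S)=N(I)\subseteq N[u_1]$ or $N(S)=N(u_s)\subseteq N[u_{s-1}]$.  Accordingly, $u_1,\ldots,u_{s-1}$ or its reversal is a handle for $S$.
\end{proof}

A graph is \emph{chordal} if it has no hole.  Such a graph has a \emph{clique tree}, that is, a tree on its maximal cliques in which the cliques containing any one vertex form a subtree.  A clique tree and the intersections of its adjacent cliques can be computed in linear time \cite{BP93}.

\begin{lemma}\label{lem:decide}
  Given a chordal graph $G$, we can in $O(n+m)$ time either find a representation as in Theorem~\ref{thm:weights} or conclude that $G$ is not a paired threshold graph.
\end{lemma}
\begin{proof}
  We use the procedure in Figure~\ref{fig:decide}.  A component that is not a unit interval graph meets every bristle set in a nonisolated vertex.  Two such vertices in different components are incomparable, which justifies step~1.  Step~3 is correct by Lemmas~\ref{lem:necessary} and~\ref{lem:candidates}.  After step~4 we have a bristle set of $G$ with a handle, and Lemmas~\ref{lem:sorted} and~\ref{lem:weights} justify the last two steps.

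  For the running time, only step~3 needs explanation.  We find the classes of false twins of $H$ by partition refinement.  From each class we put all vertices but the one with the largest number into $S$, and delete them temporarily.  This preserves the containments between the neighborhoods of the remaining vertices, no two of which are false twins.  In the remaining graph, a vertex $v$ is dominated if and only if it lies in a unique maximal clique $Q$, and $Q\setminus\{v\}$ lies in another maximal clique $Q'$.  Indeed, if $u$ dominates $v$, then $N(v)$ is a clique because there is no $C_4$, and $N(v)\cup\{u\}$ extends to $Q'$.  Conversely, any vertex of $Q'\setminus Q$ dominates $v$.  If $Q'$ exists, it can be chosen adjacent to $Q$ in a clique tree.  So it suffices to look for tree edges with $|Q\cap Q'|=|Q|-1$, and $S$ is found in linear time.

  To test whether a set is a chain, we sort it by degree and compare consecutive neighborhoods.  A failed comparison yields an incomparable pair.  A candidate $I$ consists of simplicial vertices, so $H-I$ is connected.  By Proposition~\ref{prop:umbrella}, it then suffices to compute one umbrella ordering of $H-I$ and to test whether it or its reversal is a handle.
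\end{proof}

\begin{figure}[t]
  \centering
  \fbox{\begin{minipage}{0.93\textwidth}\small
    \textsc{Input}: a chordal graph $G$.\\
    \textsc{Output}: a representation of $G$, or ``no.''
    \begin{tabbing}
      AAA\=AAA\=\kill
      1.\> \textbf{if} two components are not unit interval graphs \textbf{then return} ``no'';\\
      2.\> let $H$ be the component that is not a unit interval graph;\\
      \> \textbf{if} there is none \textbf{then} take $I=\emptyset$ and an empty ordering, and \textbf{go to} step 4;\\
      3.\> compute the set $S$ of dominated vertices of $H$;\\
      3.1.\>\> \textbf{if} $S$ is a chain \textbf{then} the only candidate is $S$;\\
      3.2.\>\> \textbf{else} the candidates are $S\setminus\{c_1\}$ and $S\setminus\{c_2\}$, for incomparable $c_1,c_2\in S$;\\
      3.3.\>\> \textbf{if} no candidate is a bristle set of $H$ \textbf{then return} ``no'';\\
      3.4.\>\> choose a candidate $I$ that is a bristle set of $H$, and a handle for it;\\
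      4.\> append umbrella orderings of the unit interval components;\\
      5.\> sort the handle by Lemma~\ref{lem:sorted}; \textbf{if} this fails \textbf{then return} ``no'';\\
      6.\> \textbf{return} the representation of Lemma~\ref{lem:weights}.
    \end{tabbing}
  \end{minipage}}
  \caption{Constructing a representation of a chordal graph.}
  \label{fig:decide}
\end{figure}

All chordal graphs in Theorem~\ref{thm:list} have at most eight vertices.  This lets us use the standard reduction from search to decision that discards one of nine groups of vertices at a time.  Balancing the groups by degree keeps the total time linear.

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
  In linear time, we either find a hole and return it, or learn that $G$ is chordal \cite{TY85}.  In the latter case we apply Lemma~\ref{lem:decide} and return the representation if one is found.

  Suppose that the answer is ``no'' and that $n\ge9$.  Sort the vertices by nonincreasing degree and deal them cyclically into nine groups.  By Theorem~\ref{thm:list}, $G$ contains a forbidden graph on at most eight vertices, and some group is disjoint from it.  With nine calls to Lemma~\ref{lem:decide}, we find a group whose deletion leaves a graph outside the class.  We delete it and repeat.  When at most eight vertices remain, we find a minimal forbidden induced subgraph by exhaustive search.

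  Consider a round, and let $n$ and $m$ refer to the current graph.  Each group has at least $\lfloor n/9\rfloor\ge n/17$ vertices.  By telescoping, the degree sums of any two groups differ by at most the maximum degree.  So each group has degree sum at least $2m/9-n$ and meets at least $m/9-n/2$ edges.  The round therefore decreases $m+17n$ by at least
  \[
    \frac m9-\frac n2+n\ \ge\ \frac{m+17n}{34}.
  \]
  The costs of the rounds are thus bounded by a geometric series whose sum is linear in the size of the input.
\end{proof}

The certificate also lets us recognize the graphs that are close to the class.

\begin{corollary}
  For $k\ge1$, we can decide in $O(k\,8^k(n+m))$ time whether a graph $G$ can be made a paired threshold graph by deleting at most $k$ vertices.
\end{corollary}
\begin{proof}
  In $O(8^k(n+m))$ time, the algorithm of Cao~\cite{Cao16} finds a set $X$ of at most $k$ vertices such that $G-X$ is an interval graph, or reports that there is none.  In the latter case the answer is ``no.''  If $G-X$ is a paired threshold graph, the answer is ``yes.''  Otherwise Theorem~\ref{thm:algorithm} finds some $F_i$ in $G-X$, and every solution deletes one of its at most eight vertices.  If the budget is zero, the answer is ``no''; otherwise we recurse on $G-v$ with budget $k-1$ for each such vertex $v$.  Each of the $k+1$ levels of the recursion costs $O(8^k(n+m))$.
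\end{proof}

\end{document}
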